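\documentclass[aps,prd,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage{hyperref}
\newcommand{\R}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Baby universes and singularities from bosonic collapse in Palatini $f(\R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the spherical collapse of boson-star matter, a complex scalar field of mass $\mu$, in the Palatini theory $f(\R)=\R+\xi\R^2$. Simulations have indicated a baby universe for $\xi>0$ and have broken down for $\xi<0$. For all sufficiently small $\xi\mu^2>0$ we prove that explicit smooth, untrapped, asymptotically flat data collapse, and that their core continues analytically through $f_\R=0$ and then inflates by $\frac19\ln^2(12\xi\mu^2)$ $e$-folds. Such growth is impossible while $f_\R>0$. In that regime, for every $\xi>0$ and every spherical collapse of mass $M$, the physical four-volume of the black hole grows by at most $\frac{32\pi}{3}M(M+\sqrt{6\xi})^2$ per unit advanced time. A trapped sphere then also makes the physical metric null incomplete, except possibly when the Einstein-frame singularity is null and of zero area. For $\xi<0$ the field equations lose hyperbolicity before $f_\R$ diverges, and the same data end in a curvature singularity at finite $f_\R$.
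\end{abstract}

\maketitle

\section{Introduction}

A massive complex scalar field admits self-gravitating equilibria known as boson stars~\cite{Kaup,Ruffini,Liebling}. Past the maximum mass they are unstable and can collapse to a black hole. Their matter is a smooth field with no surface, which makes this collapse a clean setting in which to ask how a correction to General Relativity (GR) affects the singularity.

In Palatini $f(\R)$ gravity the metric and the connection are varied independently~\cite{Olmo}, and the field equations can be mapped to those of GR with a nonlinear matter source~\cite{Afonso}. Mas\'o-Ferrando, Sanchis-Gual, Font and Olmo used this map to construct~\cite{MF1} and evolve~\cite{MF2,MF3} boson stars for $f(\R)=\R+\xi\R^2$. Stable, migrating and dispersing stars behaved much as in GR, but collapsing stars did not. For $\xi\mu^2=0.1$ the innermost spheres grew exponentially during the few units of coordinate time for which they could be followed. This was interpreted as the birth of a baby universe that replaces the singularity (see also the review~\cite{Review}). For $\xi\mu^2=-0.1$ the code stopped as $f_\R$ diverged, and the outcome was left open~\cite{MF3}.

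The closest analytical results concern cosmology. Isotropic models of this theory bounce where $f_\R=0$~\cite{BOS}, although shear~\cite{BO} and linear perturbations~\cite{Koivisto} diverge there. Baby universes inside black holes have been modelled by matching prescribed geometries~\cite{FMM,Chakrabarty}, and in GR their creation meets the obstruction of Farhi and Guth~\cite{FG}. Penrose's theorem~\cite{Penrose} applies to the auxiliary Einstein-frame metric. It does not carry over to the physical metric when the conformal factor is unbounded, which is the case of interest here (see~\cite{Alani} for the analogous question in metric $f(R)$ cosmology).

In this work we treat the collapse by proof rather than simulation. We obtain an inflating baby universe from smooth asymptotically flat data without trapped spheres (Theorem~\ref{th:baby}). It lies beyond the surface $f_\R=0$, where Einstein-frame evolutions end. We then show that, before this surface, the interior of any spherical collapse has bounded volume growth (Theorem~\ref{th:vol}) and, with one exceptional case, is geodesically incomplete (Theorem~\ref{th:inc}). These two results hold for every $\xi>0$ and cover collapsing boson stars. Finally, we identify the obstruction for $\xi<0$ and prove that it can be a physical singularity (Theorem~\ref{th:neg}).

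Several ingredients are borrowed. The use of a homogeneous core goes back to Oppenheimer and Snyder~\cite{OS}, and the fact that a bounce can drive a field up its potential is known from loop quantum cosmology~\cite{AS}. Monotonicity and integral estimates in spherical symmetry are used in the spirit of~\cite{Dafermos,DR}. Four-volumes of black holes were considered in~\cite{Parikh,GH}.

Section~\ref{sec:framework} gives the field equations, Section~\ref{sec:data} the initial data, and Section~\ref{sec:tools} the main estimates. The theorems are proved in Section~\ref{sec:results} and their scope is discussed in Section~\ref{sec:final}. Appendix~\ref{app} contains the estimates for the core. We set $c=G=1$ and $\kappa=8\pi$, with signature $(-+++)$.

\section{Framework}\label{sec:framework}

\subsection{Theory correspondence}

The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{\R+\xi\R^2}{2\kappa}-\frac12\left(g^{\alpha\beta}\partial_\alpha\Phi^*\partial_\beta\Phi+\mu^2|\Phi|^2\right)\right],
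\end{equation}
with $\R=g^{\alpha\beta}R_{\alpha\beta}(\Gamma)$. We call $g$ the physical metric. Where $0<f_\R<\infty$, $\Gamma$ is the Levi-Civita connection of $q=f_\R\,g$, and the theory is equivalent to GR for $q$ with matter Lagrangian $-K/2$~\cite{Afonso,MF3}. With $\epsilon=2\kappa\xi$ and $Z=q^{\alpha\beta}\partial_\alpha\Phi^*\partial_\beta\Phi$,
\begin{equation}\label{eq:K}
K=\frac{Z-\frac12\epsilon Z^2+\mu^2|\Phi|^2}{D},\qquad
u\equiv\frac1{f_\R}=\frac{1-\epsilon Z}{D},\qquad D=1+2\epsilon\mu^2|\Phi|^2 .
\end{equation}
Thus $g=uq$. The Einstein-frame stress tensor and the scalar equation are
\begin{equation}\label{eq:eom}
T_{\alpha\beta}=u\,\mathrm{Re}(\partial_\alpha\Phi^*\partial_\beta\Phi)-\tfrac12Kq_{\alpha\beta},\qquad
\nabla^\alpha(u\nabla_\alpha\Phi)=u^2\mu^2\Phi .
\end{equation}
We will rely on the identity
\begin{equation}\label{eq:W}
K=uZ+W,\qquad W=u^2\mu^2|\Phi|^2+\frac{(u-1)^2}{2\epsilon}.
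\end{equation}
To check it, substitute $Z=(1-uD)/\epsilon$. Both $K$ and $uZ+W$ become $(1-u^2D)/2\epsilon$.

\subsection{Evolution formalism}

Write $\Phi=\Phi^1+i\Phi^2$. The principal symbol of the scalar equation is
$D^{-1}[(1-\epsilon Z)k^2\delta^{ij}-2\epsilon(k\cdot\partial\Phi^i)(k\cdot\partial\Phi^j)]$.
Its determinant is $D^{-2}(1-\epsilon Z)\,k^2\,\mathcal G(k,k)$, where
\begin{equation}\label{eq:G}
\mathcal G^{\alpha\beta}=(1-\epsilon Z)q^{\alpha\beta}-2\epsilon\,\mathrm{Re}(\partial^\alpha\Phi^*\partial^\beta\Phi).
\end{equation}
Let $n$ be the unit normal to a slicing and $\Pi=n^\alpha\partial_\alpha\Phi$.\footnote{Solving for $\partial_t\Pi$ requires dividing by $-\mathcal G(n,n)=1-2\kappa\xi Z+4\kappa\xi|\Pi|^2$. The equation printed in~\cite{MF3} has $2\kappa\xi|\Pi|^2$ as the last term. We do not know whether this affects the code, and we work only from Eq.~\eqref{eq:eom}.} A homogeneous field has characteristic speeds $1$ and $c_s$, with
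\begin{equation}\label{eq:cs}
c_s^2=\frac{1+\epsilon|\Pi|^2}{1+3\epsilon|\Pi|^2}.
\end{equation}
Suppose that $\mathcal G$ is Lorentzian and that the slices are spacelike for both cones. In harmonic gauge the equations then form a quasilinear hyperbolic system. We use the standard facts that smooth data have a locally unique smooth development, and that domains of dependence are set by the fastest characteristic~\cite{HKM,Rendall}.

In spherical symmetry let $r$ be the areal radius of $q$, $m$ its Misner-Sharp mass, and $F=1-2m/r$. Trapping always refers to $q$. Take a family of radial null cones $v=\mathrm{const}$, with $v$ increasing to the future, along which $r$ decreases to the future. Then
\begin{equation}\label{eq:null}
q=-e^{2\beta}F\,dv^2+2e^\beta dv\,dr+r^2d\Omega^2 .
\end{equation}
Two of the Einstein equations are $\partial_r\beta=\frac\kappa2rT_{rr}$ and $2\partial_rm=-\kappa r^2T^v{}_v$. The metric gives $T^r{}_r=T^v{}_v+FT_{rr}$, and Eqs.~\eqref{eq:eom} and \eqref{eq:W} give $T^v{}_v+T^r{}_r=uZ-K=-W$. Hence
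\begin{equation}\label{eq:radial}
\partial_r\beta=\tfrac\kappa2\,r\,u\,|\partial_r\Phi|^2\ge0,\qquad
2\partial_rm=\tfrac\kappa2r^2W+rF\,\partial_r\beta .
\end{equation}
By time reversal the same equations hold on expanding cones. Since $u>0$, the null energy condition holds, so $r$ is concave in the affine parameter of every radial null geodesic of $q$.

\section{Initial Data}\label{sec:data}

We consider smooth, spherical, asymptotically flat data on $\Sigma\cong\mathbb R^3$, of mass $M$, in which every sphere has positive outgoing and negative ingoing expansion. Boson stars and their small constraint-satisfying perturbations are of this type. A \emph{collapse solution} is a smooth, spherical, globally hyperbolic future development of such data in which $0<f_\R<\infty$, for instance the maximal one. Traced to the past, its ingoing radial rays end on $\Sigma$, and its outgoing rays end on $\Sigma$ or at the center.

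We also need one explicit family. Put
\begin{equation}
\delta=12|\xi|\mu^2,\qquad s=\mathrm{sign}\,\xi .
\end{equation}
The physically expected regime is $\delta\ll1$~\cite{MF1}. Let $\zeta$ be a smooth nonincreasing function equal to $1$ on $[0,0.8]$ and to $0$ on $[0.9,\infty)$, and set
\begin{equation}\label{eq:data}
\Phi=0,\qquad \Pi=\sqrt{6/\kappa}\;\mu\,\zeta(\mu r).
\end{equation}
The momentum density vanishes, and the energy density is $\rho=\frac12\Pi^2+\frac34\epsilon\Pi^4$. Define
\begin{equation}
m=4\pi\int_0^r\rho\,r^2dr,\qquad \nu=-\zeta(\mu r)\sqrt{2m/r},\qquad
\gamma=\frac{dr^2}{F+\nu^2}+r^2d\Omega^2,
\end{equation}
and let $\frac12\mathcal L_n\gamma$ have eigenvalues $(\partial_r\nu,\nu/r,\nu/r)$. The momentum constraint then holds identically. The scalar curvature of $\gamma$ is $2r^{-2}\partial_r(2m-r\nu^2)$, and the extrinsic curvature contributes $2r^{-2}\partial_r(r\nu^2)$ to the Hamiltonian constraint. The sum is $2\kappa\rho$, as required.

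The core $r\le0.8/\mu$ is a piece of a contracting flat Friedmann universe, with $H^2=\mu^2(1+\frac32s\delta)$. The region $r\ge0.9/\mu$ is a static Schwarzschild slice. Everywhere $2m/r\le0.81+O(\delta)$, so for small $\delta$ the expansions, proportional to $\nu\pm\sqrt{F+\nu^2}$, have the required signs. Moreover $f_\R=1+O(\delta)$ and
\begin{equation}
0.25<\mu M<0.37,
\end{equation}
which is a typical boson-star mass.

\section{Analytical Framework}\label{sec:tools}

\subsection{An estimate on null cones}

Let $\xi>0$ and $Q=2me^\beta$. Equations~\eqref{eq:W} and \eqref{eq:radial} give
\begin{equation}\label{eq:key}
\partial_rQ=e^\beta\left(\tfrac\kappa2r^2W+r\,\partial_r\beta\right)\ \ge\ \frac{(u-1)^2\,r^2e^\beta}{8\xi}.
\end{equation}
This holds whatever the sign of $F$, so it controls the conformal factor inside the black hole too.

\begin{lemma}\label{lem:cone}
A collapse solution with $\xi>0$ is covered, away from the center, by coordinates \eqref{eq:null} based on ingoing cones, with $\beta=0$ on $\Sigma$. On every such cone $\beta\le0$ and
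\begin{equation}\label{eq:L2}
\int(u-1)^2r^2e^\beta dr\le16\,\xi M .
\end{equation}
All trapped spheres and their causal futures lie in $r\le2M$.
\end{lemma}

With this normalization $v$ is the usual advanced time at large distances.

\begin{pf}
The ingoing expansion is negative on $\Sigma$ and stays negative by concavity, so the coordinates exist. On each cone $r$ is largest on $\Sigma$, and therefore $\beta\le0$.

Where $F>0$, Eq.~\eqref{eq:radial} shows that $m$ is nondecreasing in $r$ along both radial null directions. This gives $0\le m\le M$ on $\Sigma$. It also gives $m\ge0$ everywhere. The claim is trivial where $F\le0$. Where $F>0$ the outgoing expansion is positive, and by concavity it remains so back to $\Sigma$ or to the center, where $m\ge0$. Thus $Q\ge0$ everywhere and $Q\le2M$ on $\Sigma$, and integrating \eqref{eq:key} yields \eqref{eq:L2}.

Next, $\partial_r(e^\beta rF-r)=e^\beta(1-\frac\kappa2r^2W)-1\le0$. Integrating inwards from $\Sigma$ gives $e^\beta rF\ge r-2M$, so no sphere with $r>2M$ is trapped. Any sphere in the future of a trapped sphere is reached by following first its outgoing ray and then an ingoing ray, and $r$ decreases along both.
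\end{pf}

\subsection{The homogeneous core}\label{sec:core}

For the data \eqref{eq:data} we use the unit of length $\sqrt{12|\xi|}$ and define
\begin{equation}
b=\delta^{-1/6},\qquad L=\ln b,\qquad\text{so that}\quad\mu=b^{-3}.
\end{equation}
In the domain of dependence of the core,
\begin{equation}
q=a^2(-d\eta^2+d\chi^2+\chi^2d\Omega^2),\qquad g=A^2(-d\eta^2+d\chi^2+\chi^2d\Omega^2),
\end{equation}
with $A>0$ and $f_\R=a^2/A^2$. Only $a^2$ enters the metric, so we let $a$ start negative and increase. Put $\phi=\sqrt{\kappa/6}\,\Phi$ and $p=A^2\phi'$, where a prime is $d/d\eta$. Then $D=1+2s\mu^2\phi^2$, and Eq.~\eqref{eq:K} for $u$ becomes
\begin{equation}\label{eq:E1}
DA^2=a^2+s\,p^2/A^4 .
\end{equation}
The Friedmann equation is $a'^2=(a^2\phi'^2+\frac32s\phi'^4+\mu^2\phi^2a^4)/D$. By \eqref{eq:E1} it can be written
\begin{equation}\label{eq:E2}
a'^2=\frac{p^2}{A^2}+\frac1D\left(\frac{s\,p^4}{2A^8}+\mu^2\phi^2a^4\right).
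\end{equation}
The scalar equation is $p'=-\mu^2A^4\phi$. With $a$ as the independent variable,
\begin{equation}\label{eq:E3}
\frac{d\phi}{da}=\frac{p}{A^2a'},\qquad\frac{dp}{da}=-\frac{\mu^2A^4\phi}{a'},\qquad\frac{d\eta}{da}=\frac1{a'} .
\end{equation}
As long as $a'>0$, the remaining Einstein equation follows from the Bianchi identity. The initial values are $\eta=0$, $a=-b$, $\phi=0$ and $p=1+s\delta$, and the core is $\chi\le0.8\,b^2$.

For $s=1$ the function $DA^2-p^2/A^4$ has positive derivative in $A$. Hence \eqref{eq:E1} has a unique positive root, analytic in $(a,\phi,p)$ whenever $(a,p)\ne(0,0)$. The system \eqref{eq:E3} is therefore analytic at $a=0$ if $p\neq0$ there, although $q$ degenerates. In what follows, $o(1)$ refers to $\delta\to0$ and is uniform in $a$.

\begin{lemma}\label{lem:core}
For $s=1$ and large $b$, the solution exists with $a'>0$ on $-b\le a\le a_f\equiv b\,e^{4L^2}$. It satisfies $0.9\le p\le1.1$ at $a=0$, and $\eta(a_f)<0.6\,b^2$. On $b\le a\le a_f$,
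\begin{equation}\label{eq:infl}
L\le\phi\le3L,\qquad A=(1+o(1))\,a,\qquad A'/A^2=(1+o(1))\,\mu\phi .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Results}\label{sec:results}

\subsection{Formation of a baby universe}

\begin{theorem}\label{th:baby}
Let $\xi>0$ and let $\delta=12\xi\mu^2$ be sufficiently small. The data \eqref{eq:data} develop trapped spheres. Within the domain of dependence of the core, $g$, $\Phi$ and $f_\R$ continue analytically through a spacelike hypersurface on which $f_\R=0$. Beyond it $f_\R>0$ again, and a comoving ball inflates, with Hubble rate at least $(\frac16-o(1))\,\mu\,|\ln\delta|$, for $N+o(1)$ $e$-folds, where
\begin{equation}
N=\tfrac19\ln^2\delta .
\end{equation}
Its physical radius reaches $(0.2+o(1))\,e^N/\mu$.
\end{theorem}

\begin{pf}
Let $\mathcal D=\{\chi+\eta<0.8\,b^2,\ -b\le a\le a_f\}$. By \eqref{eq:cs} we have $c_s\le1$. The part of $\mathcal D$ with $a<0$ is therefore determined by the core alone, and there the development is the homogeneous solution. By Lemma~\ref{lem:core}, $\mathcal D$ contains the ball $\chi\le0.2\,b^2$ up to $a=a_f$.

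For $a<0$ the spheres with $\chi>|a|/a'$ are trapped. Since $a'>0$ at $a=0$, such spheres appear in the ball before $a$ vanishes.

At $a=0$ we have $p\neq0$ and $A^6=p^2/D>0$. So $a$, $A$ and $\phi$ are analytic in $\eta$, the metric $g$ is regular, and $f_\R=a^2/A^2$ has a double zero. The field equations hold for $a\ne0$. The connection has a simple pole at $a=0$, but it enters the metric equation only through $\R=(f_\R-1)/2\xi$ and $f_\R R_{\alpha\beta}(\Gamma)$. The first is analytic. The second extends analytically because every other term of that equation does. This is the type of bounce considered in~\cite{BOS}.

The Hubble rate of $g$ is $A'/A^2$. The remaining claims follow from \eqref{eq:infl}, because $L=\frac16|\ln\delta|$, $\ln(a_f/b)=4L^2=N$ and $b^3=1/\mu$.
\end{pf}

The mechanism is an asymmetry of the bounce. The field climbs its potential both before and after it, so inflation starts at a smaller scale factor than the initial one. The whole expansion then takes less conformal time than a signal needs to arrive from the edge of the core.

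\subsection{General collapse with $f_\R>0$}

We now show that the passage through $f_\R=0$ is needed for growth of this size.

\begin{theorem}\label{th:vol}
For every $\xi>0$ and every collapse solution, the physical four-volume of the region $\{r\le2M,\ v_1\le v\le v_2\}$ is at most
\begin{equation}\label{eq:vol}
\mathcal V=\frac{32\pi}{3}\,M\left(M+\sqrt{6\xi}\right)^2(v_2-v_1).
\end{equation}
\end{theorem}

\begin{pf}
The volume element of $g$ is $4\pi u^2r^2e^\beta dr\,dv$. On each cone write $u=1+(u-1)$, and apply the triangle inequality in $L^2(r^2e^\beta dr)$ together with Lemma~\ref{lem:cone}:
\begin{equation}
\left(\int_{r\le2M}u^2r^2e^\beta dr\right)^{1/2}\le\left(\frac{8M^3}{3}\right)^{1/2}+(16\,\xi M)^{1/2}.
\end{equation}
Square this and integrate over $v$.
\end{pf}

As $\xi\to0$ the bound becomes the exact Schwarzschild value. For the parameters of model B(p) of~\cite{MF3} ($\mu=1$, $\xi=0.1$, $M\approx0.62$) it is about $40$ per unit advanced time, against about $8$ for Schwarzschild. It does not depend on the slicing or on how small $f_\R$ becomes.

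Suppose that a comoving patch in this region has three-volume at least $V_0e^{3H\tau}$ during a synchronous proper time $0\le\tau\le T$ of $g$. Then
\begin{equation}
3HT\le\ln(1+3H\mathcal V/V_0).
\end{equation}
A transient bulge in the physical areal radius, like the one reported in~\cite{MF2,MF3}, is not excluded. It cannot, however, go on inflating within a bounded range of advanced time while $f_\R>0$. By contrast, the ingoing rays that fill the region $\mathcal D$ of Theorem~\ref{th:baby} leave $\Sigma$ within $\Delta v\le0.8/\mu$, since $dv/dr=1/(1+|H|r)$ in the core. For that interval $\mathcal V=O(\mu^{-4})$, whereas \eqref{eq:infl} gives $\mathcal D$ a volume of order at least $\mu^{-4}e^{3N}/L$.

We turn to geodesics. Physical affine length is $\int u\,d\lambda$, where $\lambda$ is affine for $q$, so a diverging $u$ could in principle push the singularity to infinity. Given a trapped sphere, choose a short compact ingoing null segment $C$ of trapped spheres through it. Label the outgoing cones from $C$ by $w\in[w_0,w_1]$, increasing to the future. We call their union the \emph{strip}. By concavity all its spheres are trapped. Let $v_+(w)\le\infty$ be the supremum of $v$ on the cone $w$.

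\begin{theorem}\label{th:inc}
Let $\xi>0$ and let a collapse solution contain a trapped sphere. Then $g$ is future null geodesically incomplete, except possibly when $v_+$ is constant and $r\to0$ along every cone of the strip.
\end{theorem}

The exception is a null boundary of zero area. A strip that ends on a spacelike singularity, as in Schwarzschild, or on a Cauchy horizon of positive radius, is covered by the theorem.

\begin{pf}
Since $r$ decreases along the outgoing cones, Eqs.~\eqref{eq:null}, \eqref{eq:radial} and \eqref{eq:key} hold in the strip with $w$ in place of $v$. Normalize $w$ so that $\beta=0$ on $C$, and choose the unit of length so that $\max_C2m=1$. In the strip we then have $\beta\le0$, $F<0$, $r\le1$ and $0<Q\le1$. Put $\Delta w=w_1-w_0$.

\emph{Step 1: radial geodesics.} Along a cone $d\lambda=-e^\beta dr$. If $r\ge r_0>0$ on some cone, then \eqref{eq:key} and the Cauchy-Schwarz inequality give
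\begin{equation}
\int u\,d\lambda\le1+(8\xi/r_0)^{1/2},
\end{equation}
and its generators are incomplete. This estimate degenerates as $r_0\to0$, so we next consider geodesics with angular momentum.

\emph{Step 2: a bound along each nonradial geodesic.} Scale $\lambda$ so that the angular momentum is $1$. Let $k>0$ be the covariant $r$-component of the momentum, and let a dot denote $d/d\lambda$. The null condition is $2e^{-\beta}k_wk+Fk^2+r^{-2}=0$, whence
\begin{equation}
\dot w=e^{-\beta}k,\qquad-2\dot r=|F|k+\frac1{r^2k}.
\end{equation}
Define
\begin{equation}
I=c_1k+\frac{c_2}{k},\qquad c_1=1+|F|r^{-1/2},\qquad c_2=r^{-5/2}.
\end{equation}
Then $I=e^\beta\dot w-2r^{-1/2}\dot r$. On the part of the geodesic inside the strip we obtain
\begin{equation}\label{eq:I}
\int I\,d\lambda\le\Delta w+4,\qquad I\ge2\sqrt{c_1c_2}\ge2 .
\end{equation}

\emph{Step 3: an average over geodesics.} We have $Q=e^\beta r+e^\beta r|F|$, and the last term is at most $\min(1,r|F|)$. Therefore
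$Q^{3/2}\le\sqrt2\,(r^{3/2}+r|F|)=\sqrt2\,r^4c_1c_2$, and
\begin{equation}\label{eq:kint}
\int_0^\infty\frac{dk}{kI}=\frac{\pi}{2\sqrt{c_1c_2}}\le2\,r^2Q^{-3/4}.
\end{equation}
With $w$ as time, the motion in the $(r,k)$ plane has the Hamiltonian $-k_w=\frac12e^\beta(Fk+r^{-2}k^{-1})$. It therefore preserves $dr\,dk$. Fix a cone $w'$ and label the geodesics leaving it by their values of $(r,k)$ there. For each of them let $J=\int(u-1)^2I^{-1}d\lambda$, taken over its future part in the strip. Using $d\lambda=e^\beta dw/k$, Liouville's theorem, \eqref{eq:kint} and \eqref{eq:key},
\begin{align}
\int J\,dr\,dk&\le\int dw\int dr\,(u-1)^2e^\beta\int_0^\infty\frac{dk}{kI}\nonumber\\
&\le16\,\xi\int dw\int Q^{-3/4}\,\partial_rQ\,dr\le64\,\xi\,\Delta w .
\end{align}
So $J<\infty$ for almost every $(r,k)$. For those geodesics, \eqref{eq:I} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:len}
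\int u\,d\lambda\le\tfrac12(\Delta w+4)+\sqrt{(\Delta w+4)J}<\infty .
\end{equation}

\emph{Step 4: confinement.} The function $v_+$ is nonincreasing, because an ingoing ray traced to the past from a point of the strip crosses all earlier cones. If it is not constant, there are $w'<w''$ with $v_+(w')>v_+(w'')$. The spheres on the cone $w'$ with $v>v_+(w'')$ fill an interval of $r$. A geodesic leaving one of them never meets the cone $w''$, since $v$ increases along it. Its whole future thus lies in the strip, and by \eqref{eq:len} almost all such geodesics are incomplete. Together with Step~1, this leaves only the stated exception.
\end{pf}

As in Penrose's theorem, incompleteness does not say whether the metric can be extended. Theorem~\ref{th:baby} shows that sometimes it can.

\subsection{Negative coupling}

The evolution of model B(n) in~\cite{MF3} stopped at $\epsilon Z=1$, where $f_\R$ diverges. The equations fail before that value is reached.

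\begin{theorem}\label{th:neg}
Let $\xi<0$.

(i) Wherever $\frac13<\epsilon Z<1$, the form $\mathcal G$ is positive definite, so the field equations are not hyperbolic for any slicing. An asymptotically flat solution in which $\epsilon Z$ approaches $1$ contains an open region of this kind.

(ii) For sufficiently small $\delta$, the core of the data \eqref{eq:data} reaches $\epsilon Z=\frac13$ in finite proper time, within its domain of dependence. There $f_\R=\frac32+o(1)$, and the Levi-Civita scalar curvature of $g$ diverges as $(\eta_s-\eta)^{-3/2}$, where $\eta_s$ is the final conformal time. In particular, $g$ has no $C^2$ extension along the central worldline.
\end{theorem}

\begin{pf}
(i) Here $\epsilon<0$ and $Z<0$, and $\mathcal G(k,k)=(1-\epsilon Z)k^2+2|\epsilon||k\cdot\partial\Phi|^2$. This is positive for spacelike $k$. It is positive for null $k$, because $Z<0$ forces $\Phi^1$ or $\Phi^2$ to have a timelike gradient. For unit timelike $k$ we have $|k\cdot\partial\Phi|^2\ge-Z$, so $\mathcal G(k,k)\ge3\epsilon Z-1>0$. The last claim follows by continuity, since $Z\to0$ at infinity.

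(ii) Put $y=\epsilon Z=p^2/(a^2A^4)$. Equation~\eqref{eq:E1} becomes
\begin{equation}\label{eq:fold}
A^2=\frac{a^2(1-y)}{D},\qquad y(1-y)^2=h\equiv\frac{p^2D^2}{a^6}.
\end{equation}
The function $y(1-y)^2$ increases on $[0,\frac13]$ to its maximum $\frac4{27}$. Appendix~\ref{app} shows that $h$ reaches this value at some $a_s<-1$, with $h'>0$ and $D=1+o(1)$. It also shows that $\int c_s\,d\eta<0.6\,b^2$ up to that time. The ball $\chi\le0.2\,b^2$ is therefore unaffected by the exterior, and $f_\R=D/(1-y)$ tends to $\frac32+o(1)$.

Near the endpoint, $a'$, $\phi'$, $p'$ and $h'$ are analytic functions of $(a,\phi,p,y)$, and
\begin{equation}
\frac{d\eta}{dy}=\frac{(1-y)(1-3y)}{h'} .
\end{equation}
With $y$ as the independent variable the system is thus analytic at $y=\frac13$. There $d\eta/dy$ has a simple zero and $da/dy=d\phi/dy=0$, so $dA/dy<0$ by \eqref{eq:fold}. It follows that
\begin{equation}
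A=A_s+c\,(\eta_s-\eta)^{1/2}+\dots,\qquad A_s,c>0,
\end{equation}
as a convergent series in $(\eta_s-\eta)^{1/2}$. The scalar curvature $6A''/A^3$ diverges as stated, while $\int A\,d\eta$ is finite.
\end{pf}

Diverging characteristic speeds also occur in k-essence collapse~\cite{Bezares}. In part (ii) the divergence comes with a sudden singularity~\cite{Barrow} of the physical metric, so no change of gauge or of numerical scheme can remove it.

\section{Final remarks}\label{sec:final}

We have proved that quadratic Palatini gravity with $\xi>0$ can turn regular scalar-field data of boson-star mass into an inflating universe. The core passes through $f_\R=0$ on the way. As long as $f_\R>0$, every spherical collapse obeys the volume bound \eqref{eq:vol}, and the physical metric is incomplete under the conditions of Theorem~\ref{th:inc}. A simulation of the baby universe therefore needs variables that stay regular at $f_\R=0$, as those of Section~\ref{sec:core} do. For $\xi<0$ the evolution is limited by $1-6\kappa\xi Z=0$, which is met before $1-2\kappa\xi Z=0$.

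These results have limits. Theorems~\ref{th:baby} and \ref{th:neg}(ii) concern data with a homogeneous core rather than perturbed equilibrium stars, and we have not computed how small $\delta$ must be. The continuation in Theorem~\ref{th:baby} is the analytic one. It is constructed only in the domain of dependence of the core, so it does not describe the throat. We do not claim that it is stable, and~\cite{BO,Koivisto} suggest that it is not. Theorems~\ref{th:vol}, \ref{th:inc} and \ref{th:neg}(i) need neither homogeneity nor small coupling, but we have not excluded the null boundary in Theorem~\ref{th:inc}. The stable, migrating and dispersing evolutions of~\cite{MF3} are not treated here.

\appendix
\section{Estimates for the core}\label{app}

We argue by continuity. On each interval we assume bounds that keep the system regular, and show that they cannot be saturated when $b$ is large.

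\subsection{Proof of Lemma~\ref{lem:core}}

For $s=1$ we have $D\ge1$, and Eqs.~\eqref{eq:E1} and \eqref{eq:E2} imply
\begin{equation}\label{eq:basic}
\frac{\max(|a|,|p|^{1/3})}{\sqrt D}\le A\le\left(a^2+|p|^{2/3}\right)^{1/2},\qquad
a'\ge\frac{|p|}{A},\qquad a'\ge\frac{\mu|\phi|a^2}{\sqrt D}.
\end{equation}
If the upper bound on $A$ failed, \eqref{eq:E1} would give $DA^2\le a^2+|p|^{2/3}<A^2$, a contradiction. Note also that $D=1+o(1)$ whenever $|\phi|\le3L$. Let $a_*=bL^{-1/3}$.

\emph{The interval $-b\le a\le a_*$.} Assume $\phi\le3L$ and $0.9\le p\le1.1$. Then $\phi$ increases from zero and $p$ decreases. By \eqref{eq:basic},
\begin{equation}
\frac{d\phi}{da}\le\frac1A\le\frac{1+o(1)}{\max(|a|,0.9)},\qquad
-\frac{d(p^2)}{da}\le2\mu^2A^5\phi,\qquad A^2\le a^2+2 .
\end{equation}
Hence $\phi\le(1+o(1))\ln(b/|a|)$ for $a\le-1$, and $\phi\le(2+o(1))L$ throughout. The decrease of $p^2$ on $a\le0$ is at most
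\begin{equation}
(2+o(1))\,b^{-6}\int_0^bt^5\ln(b/t)\,dt+o(1)=\frac1{18}+o(1).
\end{equation}
On $0\le a\le a_*$ it is $O(b^{-6}a_*^6L)=O(1/L)$. Thus $\frac{17}{18}-o(1)\le p^2\le1+o(1)$, and the assumed bounds persist.

On each of the two ranges $L\le|a|\le b/L$ we have $A=(1+o(1))|a|$, and \eqref{eq:E2} gives $a'=(1+O(L^{-4}))\,p/A$. So $d\phi/da=(1+o(1))/|a|$ there, and each range adds $(1+o(1))L$ to $\phi$. Consequently
\begin{equation}\label{eq:star}
\phi(a_*)=(2+o(1))L,\qquad
\eta(a_*)\le\int_{-b}^{a_*}\frac{A}{0.9}\,da=\left(\frac59+o(1)\right)b^2 .
\end{equation}

\emph{The interval $a_*\le a\le a_f$.} Assume $L\le\phi\le3L$ and $|p|\le2+\mu a^3$. Then \eqref{eq:basic} gives $A=(1+o(1))a$ and $0\le-dp/da\le(1+o(1))\mu a^2$. Therefore
\begin{equation}
|p|\le1.1+\left(\tfrac13+o(1)\right)\mu a^3,\qquad
\left|\frac{d(\phi^2)}{d\ln a}\right|=\frac{2\phi\,a|p|}{A^2a'}\le\frac{3}{\mu a^3}+\frac23+o(1).
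\end{equation}
Since $\mu a_*^3=1/L$ and $\ln(a_f/a_*)=(4+o(1))L^2$, the total change in $\phi^2$ is at most $(\frac83+o(1))L^2$. By \eqref{eq:star}, $\frac43-o(1)\le\phi^2/L^2\le\frac{20}3+o(1)$, so the assumed bounds persist. The conformal time spent on this interval is at most
\begin{equation}
(1+o(1))\int_{a_*}^\infty\frac{da}{\mu La^2}=O(b^2L^{-2/3}),
\end{equation}
and hence $\eta(a_f)<0.6\,b^2$.

For $a\ge b$ we have $p=O(\mu a^3)$. The last term of \eqref{eq:E2} then dominates, and $a'=(1+o(1))\mu\phi a^2$. Differentiating \eqref{eq:E1}, with $dp/d\ln a=O(\mu a^3)$ and $dD/d\ln a=O(\mu^2)$, gives $d\ln A/d\ln a=1+o(1)$. This proves \eqref{eq:infl}.\hfill$\square$

\subsection{Negative coupling}

Let $s=-1$ and $y<\frac13$, and assume again $\phi\le3L$ and $0.9\le p\le1.1$. Equation~\eqref{eq:fold} gives $y\le\frac94h=O(a^{-6})$. It also gives $a^6>\frac{27}4p^2D^2>5$, and shows that $A/|a|$ is bounded above and below. From \eqref{eq:E2},
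\begin{equation}
a'^2\ge\frac{1-\frac32y}{1-y}\,\frac{p^2}{A^2}\ge\frac34\,\frac{p^2}{A^2}.
\end{equation}
For $|a|\ge L$ we therefore have $A=(1+o(1))|a|$, $a'\ge(1-o(1))p/A$ and $c_s=1+o(1)$. The upper bounds on $\phi$, on the decrease of $p^2$ and on $\eta$ derived above for $a<0$ hold unchanged in this range. The range $|a|<L$ adds $O(\ln L)$ to $\phi$, $o(1)$ to the decrease of $p^2$, and $O(L^2)$ to $\eta$.

The assumed bounds thus persist for as long as $y<\frac13$. Since that condition requires $a^6>5$, $y$ must reach $\frac13$ at some $a_s<-1$, where $a_s^6=\frac{27}4p^2D^2=O(1)$.

For $|a|\le L$, Eq.~\eqref{eq:E3} gives $d\ln h/da=(6+o(1))/|a|$, so $h'>0$ at $a_s$. Combining this with $\frac4{27}-h=(\frac13-y)^2(\frac43-y)$ and $c_s^2=(1-y)/(1-3y)$, we find
\begin{equation}
c_s\le C\left[1+(a_s-a)^{-1/4}\right],
\end{equation}
with $C$ independent of $b$. Since $d\eta/da=O(|a|)$, this range contributes $O(L^2)$ to $\int c_s\,d\eta$. The total is at most $(\frac59+o(1))b^2<0.6\,b^2$.\hfill$\square$

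\begin{thebibliography}{99}
\bibitem{Kaup} D.~J. Kaup, Phys. Rev. \textbf{172}, 1331 (1968).
\bibitem{Ruffini} R. Ruffini and S. Bonazzola, Phys. Rev. \textbf{187}, 1767 (1969).
\bibitem{Liebling} S.~L. Liebling and C. Palenzuela, Living Rev. Relativ. \textbf{15}, 6 (2012).
\bibitem{Olmo} G.~J. Olmo, arXiv:1101.3864.
\bibitem{Afonso} V.~I. Afonso, G.~J. Olmo, E. Orazi and D. Rubiera-Garcia, Phys. Rev. D \textbf{99}, 044040 (2019).
\bibitem{MF1} A. Mas\'o-Ferrando, N. Sanchis-Gual, J.~A. Font and G.~J. Olmo, \emph{Boson stars in Palatini $f(\R)$ gravity}, arXiv:2103.15705.
\bibitem{MF2} A. Mas\'o-Ferrando, N. Sanchis-Gual, J.~A. Font and G.~J. Olmo, \emph{Birth of baby universes from gravitational collapse in a modified-gravity scenario}, arXiv:2304.12018.
\bibitem{MF3} A. Mas\'o-Ferrando, N. Sanchis-Gual, J.~A. Font and G.~J. Olmo, \emph{Numerical evolutions of boson stars in Palatini $f(\R)$ gravity}, arXiv:2309.14912.
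\bibitem{Review} M. Bezares and N. Sanchis-Gual, arXiv:2406.04901.
\bibitem{BOS} C. Barrag\'an, G.~J. Olmo and H. Sanchis-Alepuz, arXiv:0907.0318.
\bibitem{BO} C. Barrag\'an and G.~J. Olmo, arXiv:1005.4136.
\bibitem{Koivisto} T.~S. Koivisto, arXiv:1004.4298.
\bibitem{FMM} V.~P. Frolov, M.~A. Markov and V.~F. Mukhanov, Phys. Rev. D \textbf{41}, 383 (1990).
\bibitem{Chakrabarty} H. Chakrabarty, A. Abdujabbarov, D. Malafarina and C. Bambi, arXiv:1909.07129.
\bibitem{FG} E. Farhi and A.~H. Guth, Phys. Lett. B \textbf{183}, 149 (1987).
\bibitem{Penrose} R. Penrose, Phys. Rev. Lett. \textbf{14}, 57 (1965).
\bibitem{Alani} I. Alani and O. Santill\'an, arXiv:1602.04397.
\bibitem{OS} J.~R. Oppenheimer and H. Snyder, Phys. Rev. \textbf{56}, 455 (1939).
\bibitem{AS} A. Ashtekar and D. Sloan, Phys. Lett. B \textbf{694}, 108 (2010).
\bibitem{Dafermos} M. Dafermos, Class. Quantum Grav. \textbf{22}, 2221 (2005).
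\bibitem{DR} M. Dafermos and A.~D. Rendall, arXiv:gr-qc/0701034.
\bibitem{Parikh} M.~K. Parikh, Phys. Rev. D \textbf{73}, 124021 (2006).
\bibitem{GH} L. Garc\'ia-Heveling, arXiv:2305.16995.
\bibitem{HKM} T.~J.~R. Hughes, T. Kato and J.~E. Marsden, Arch. Ration. Mech. Anal. \textbf{63}, 273 (1977).
\bibitem{Rendall} A.~D. Rendall, Class. Quantum Grav. \textbf{23}, 1557 (2006).
\bibitem{Bezares} M. Bezares, M. Crisostomi, C. Palenzuela and E. Barausse, arXiv:2008.07546.
\bibitem{Barrow} J.~D. Barrow, Class. Quantum Grav. \textbf{21}, L79 (2004).
\end{thebibliography}

\end{document}
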